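# ADMISSIBILITY AND RECURRENCE IN SIMULTANEOUS PREDICTION OF POISSON OBSERVABLES

Claude

*Autonomous unpublished manuscript*

Predictive distributions for independent Poisson observables are studied under the Kullback–Leibler loss. The admissible ones with bounded risk are determined in every dimension. They are the Bayesian predictive distributions whose priors satisfy a doubling condition and define a recurrent random walk. An integral test settles admissibility for superharmonic priors. The bound on the risk cannot be relaxed to any unbounded function. Without it, admissibility can depend on the length of the prediction period, and in two or more dimensions it can fail although recurrence holds for every observation period.

**1. Introduction.** Let $x=(x_1,\dots,x_d)$ and $y=(y_1,\dots,y_d)$ consist of independent Poisson variables with means $a\lambda_i$ and $b\lambda_i$, where $a,b>0$ are known and $\lambda\in[0,\infty)^d$ is unknown. We observe $x$ and predict $y$. Writing
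$$p_t(z|\lambda)=\prod_{i=1}^d e^{-t\lambda_i}\frac{(t\lambda_i)^{z_i}}{z_i!},$$
the Kullback–Leibler risk of a predictive distribution $\hat p(y;x)$ is
$$R(\lambda,\hat p)=\sum_{x,y}p_a(x|\lambda)p_b(y|\lambda)\log\frac{p_b(y|\lambda)}{\hat p(y;x)}.$$
The class of predictive distributions with everywhere finite risk is denoted by $\mathcal P$.

A *prior* is a locally finite measure $\pi$ on $[0,\infty)^d$ that gives positive mass to $(0,\infty)^d$. Put $m_t(z)=\int p_t(z|\lambda)\,d\pi$. When $m_a$ is finite, the Bayesian predictive distribution is
$$p_\pi(y|x)=\frac1{m_a(x)}\int p_a(x|\lambda)p_b(y|\lambda)\,d\pi .$$

Komaki (2004) considered the priors
$$\pi_{\alpha,\beta}(d\lambda)=\Bigl(\sum_i\lambda_i\Bigr)^{-\alpha}\prod_i\lambda_i^{\beta_i-1}\,d\lambda,\qquad\beta_i>0 .$$
He proved that $p_{\pi_{\alpha,\beta}}$ is admissible if $0<\sum_i\beta_i-\alpha\le1$ and inadmissible if $\sum_i\beta_i-\alpha>1$. His argument reduces the problem to a power prior for $\sum_i\lambda_i$, and it was extended to nonhomogeneous Poisson processes in Komaki (2021). Further priors improving on the Jeffreys prior were found by Komaki (2006, 2015) and by Li and Komaki (2022), who treated superharmonic priors. To our knowledge, no criterion for admissibility has been available for general priors in this problem.

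For estimation of a normal mean, Brown (1971) showed that admissibility of a generalized Bayes estimator with bounded risk is equivalent to recurrence of a diffusion. Johnstone (1984, 1986) developed a counterpart for Poisson means under normalized squared error, using birth and death processes. Eaton (1992) gave a Markov chain condition sufficient for admissibility in problems of quadratic type [see also Hobert and Robert (1999)]. For prediction in the normal model, Brown, George and Xu (2008) obtained sufficient conditions and a complete class theorem. Takanashi and McAlinn (2026) relate admissibility to recurrence in infinitely divisible location models.

In Section 2 we relate admissibility to recurrence for arbitrary priors and prove the main result, Theorem 2, which identifies all admissible predictive distributions with bounded risk. In Section 3 we apply the results to shrinkage priors. In Section 4 we show that the equivalence with recurrence is false under every weaker growth condition on the risk.

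**2. A characterization of admissible predictive distributions.** Let $\mathbb N=\{0,1,\dots\}$, $|z|=\sum_i|z_i|$ and $\nabla_ih(z)=h(z+e_i)-h(z)$. Square roots of vectors are taken coordinatewise. Let $Z_t$ be a $d$-dimensional Poisson process with rate $\lambda$, and put $T=a+b$, so that $x=Z_a$ and $x+y=Z_T$. The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors.

If $m_t$ is finite, consider the process on $\mathbb N^d$ that jumps from $z$ to $z-e_i$ at rate $z_i$ and to $z+e_i$ at rate $(z_i+1)m_t(z+e_i)/m_t(z)$. The latter rate is $t$ times the posterior mean of $\lambda_i$. The Dirichlet form is
$$\mathcal D_t(h)=\sum_{z,i}(z_i+1)m_t(z+e_i)\{\nabla_ih(z)\}^2=\int\sum_it\lambda_iE_\lambda\{\nabla_ih(Z_t)\}^2\,d\pi .$$
We call $\pi$ *$t$-recurrent* if $m_t$ is finite and the jump chain is recurrent. By the Dirichlet principle [Lyons and Peres (2016), Chapter 2], recurrence holds if and only if $\mathcal D_t(h_n)\to0$ for some finitely supported $h_n$ with $h_n(0)=1$. We may take $0\le h_n\le1$, and then $h_n\to1$ pointwise. Functions vanishing at infinity may be used in place of finitely supported ones. Put
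$$a_*(\pi)=\inf\{t>0:\pi\text{ is }t\text{-recurrent}\}\in[0,\infty].$$

We also use the condition that the posterior means stay away from zero,
$$\kappa:=\inf_{x,i}\frac{(x_i+1)m_a(x+e_i)}{m_a(x)}>0.\tag{1}$$
It always holds for $d=1$, because the posterior mean is then nondecreasing in $x$.

THEOREM 1. (i) *Every admissible $\hat p\in\mathcal P$ equals $p_\pi$ for a prior $\pi$, unique up to a constant factor, and $a_*(\pi)\le a$.*

(ii) *If $a_*(\pi)<a$ and* (1) *holds, then $p_\pi$ belongs to $\mathcal P$ and is admissible.*

To prepare the proof, let $\ell(u,v)=u\log(u/v)-u+v$, summed over coordinates when $u,v$ are vectors. This function is convex and homogeneous, and for scalars
$$(\sqrt u-\sqrt v)^2\le\ell(u,v)\le(u-v)^2/v.\tag{2}$$
For a finite measure $\nu$ with marginals $m^\nu_t$, put $f=m^\nu_a/m_a$ and $F=m^\nu_T/m_T$. The conditional law of $Z_a$ given $Z_T$ is free of $\lambda$. Hence the excess Bayes risk of $p_\pi$ under $\nu$ is
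$$\Delta(\nu)=\sum_{x,y}\ell\bigl(m^\nu_a(x)p_\nu(y|x),\,m^\nu_a(x)p_\pi(y|x)\bigr)=\int E_\lambda\ell\bigl(F(Z_T),f(Z_a)\bigr)\,d\pi .\tag{3}$$
If $\nu=g\pi$, then $F$ and $f$ are posterior means of $g$. By Jensen's inequality, every $\Phi\ge0$ satisfies
$$\Delta(g\pi)\le\int E_\lambda\ell\bigl(g(\lambda),\Phi(Z_a)^2\bigr)\,d\pi.\tag{4}$$

LEMMA 1. (i) *If $\hat p\in\mathcal P$ is admissible, then $\hat p=p_\pi$ for a prior $\pi$, unique up to a factor, and there are finite measures $\nu_n$ with $\Delta(\nu_n)\to0$ and $m^{\nu_n}_a/m_a\to1$ pointwise.*

(ii) *If $p_\pi\in\mathcal P$ and there are $\pi$-integrable $g_n\ge0$ with $g_n\to1$ pointwise and $\Delta(g_n\pi)\to0$, then $p_\pi$ is admissible.*

(iii) *If $m_t(0)<\infty$ for some $t<a$, then $p_\pi\in\mathcal P$.*

LEMMA 2. *Let $s<t$, $\gamma=E_\lambda h(Z_s)$ and $\sigma^2=\operatorname{Var}_\lambda h(Z_s)<\infty$. Put $H(z)=E[h(Z_s)|Z_t=z]$, which is free of $\lambda$, and $\Omega(z)=1+\sum_i(z_i-t\lambda_i)^2/(1+\lambda_i)$. Then, with $C=C(d,s,t)$,*
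$$(1-s/t)\sigma^2\le E_\lambda\{h(Z_s)-H(Z_t)\}^2,\qquad\sigma^2\le\sum_is\lambda_iE_\lambda\{\nabla_ih(Z_s)\}^2,$$
$$\sum_it\lambda_iE_\lambda\{\nabla_iH(Z_t)\}^2+E_\lambda\bigl[\Omega(Z_t)^2\{H(Z_t)-\gamma\}^2\bigr]\le C\sigma^2 .$$

LEMMA 3. *Let $m_s$ be finite. If $h_n\in L^2(m_s)$, $h_n(0)\to1$ and $\int\operatorname{Var}_\lambda h_n(Z_s)\,d\pi\to0$, then $\pi$ is $t$-recurrent for every $t>s$.*

LEMMA 4. *Let $s<a$, let $m_s$ be finite and assume* (1). *For finitely supported $h\ge0$, put $g(\lambda)=\gamma^2$ if $\sigma\le\gamma/4$ and $g(\lambda)=0$ otherwise, with $\gamma,\sigma$ as in Lemma* 2. *Then, for some $\Phi$, the right-hand side of* (4) *is at most $C\mathcal D_s(h)$, where $C$ does not depend on $h$.*

The lemmas are proved in the Appendix.

PROOF OF THEOREM 1. By (2) and Lemma 2,
$$E_\lambda\ell(F,f)\ge E_\lambda(\sqrt F-\sqrt f)^2\ge\frac bT\operatorname{Var}_\lambda\sqrt f .\tag{5}$$
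Also $\sum f m_a$ is the total mass of $\nu$. Thus (i) follows from Lemma 1(i) and Lemma 3 with $h_n=(m_a^{\nu_n}/m_a)^{1/2}$.

For (ii), choose $s<a$ such that $\pi$ is $s$-recurrent, and take $h_n$ from the Dirichlet principle. The functions $g_n$ of Lemma 4 tend to 1 pointwise, and $\int g_n\,d\pi\le\sum h_n^2m_s<\infty$. By (4), $\Delta(g_n\pi)\to0$, so Lemma 1 applies. □

For $k\in\mathbb N^d$ and $r\ge1$, let
$$B(k,r)=\{\lambda:\max_i|\sqrt{\lambda_i}-k_i|\le r\},\qquad B^\circ(k)=B(k,r)\cap[1/r,\infty)^d,$$
and put $v(k)=\pi(B^\circ(k))$. We call $\pi$ *regular* if, for some $r$ and $C$,
$$\pi(B(k,r+1))\le Cv(k)\qquad\text{for all }k .$$
This is a doubling condition at a fixed scale of the Fisher metric. It requires no density.

THEOREM 2. *Let $d\ge1$ and $a,b>0$.*

(i) *The risk of $p_\pi$ is bounded if and only if $\pi$ is regular.*

(ii) *For regular $\pi$ and any $t>0$, $\pi$ is $t$-recurrent if and only if the random walk on $\mathbb N^d$ with conductance $v(k)$ on the edges $\{k,k+e_i\}$ is recurrent.*

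(iii) *A predictive distribution with bounded risk is admissible if and only if it equals $p_\pi$ for a regular prior whose random walk is recurrent.*

The proof is in the Appendix. In particular, the class of priors giving admissible predictive distributions with bounded risk depends on neither $a$ nor $b$.

The next result needs neither regularity nor (1). Put $\tilde m_t(n)=\sum_{|z|=n}m_t(z)$ and $V(u)=\pi\{|\lambda|\le u\}$.

COROLLARY 1. (i) *If, for some $t<a$, $m_t$ is finite and $\sum_{n\ge1}1/\{n\tilde m_t(n)\}=\infty$, then $p_\pi$ is admissible.*

(ii) *If $m_t(0)<\infty$ for some $t<a$ and $\int^\infty du/V(u)=\infty$, then $p_\pi$ is admissible.*

(iii) *Let $p_\pi\in\mathcal P$ and $\pi\ge\pi'$, where $\pi'$ is a product measure in $|\lambda|$ and $w=\lambda/|\lambda|$. If the series in* (i), *computed for $\pi'$, converges for some $t>a$, then $p_\pi$ is inadmissible.*

PROOF. (i) The image of $\pi$ under $\lambda\mapsto|\lambda|$ has conductances $n\tilde m_t(n)$, so it is $t$-recurrent. Apply Lemma 4 to this one-dimensional prior. Then use $g_n(|\lambda|)$ and $\Phi_n(|x|)$ in (4) and Lemma 1.

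(ii) Fix $s\in(t,a)$ and put $\eta=(s-t)/(2s)$. For a large constant $K$ and $|\lambda|\ge KN$,
$$P_\lambda(|Z_s|\le N)\le\eta^{-N}e^{-(s+t)|\lambda|/2}\le e^{-t|\lambda|}.$$
Hence $\sum_{n\le N}\tilde m_s(n)\le V(KN)+C$. By the Cauchy–Schwarz inequality,
$$\sum_{N<n\le2N}\frac1{n\tilde m_s(n)}\ge\frac{N}{2\{V(2KN)+C\}}.$$
Summing over $N=2^j$ gives the hypothesis of (i).

(iii) Let $h$ be finitely supported with $h(0)=1$. Let $\tilde h(n)$ be the mean of $h(X_n)$, where $w$ has its distribution under $\pi'$ and $X_n$ is multinomial with parameters $n,w$. Then $\tilde h(n+1)-\tilde h(n)=E\sum_iw_i\nabla_ih(X_n)$. By Jensen's inequality, with $\tilde m_t$ computed for $\pi'$,
$$\mathcal D_t(h)\ge\sum_nn\tilde m_t(n)\{\tilde h(n)-\tilde h(n-1)\}^2\ge\Bigl[\sum_n\frac1{n\tilde m_t(n)}\Bigr]^{-1}.$$
So $\pi$ is not $t$-recurrent. By Lemmas 2 and 3, $a_*(\pi)\ge t>a$. □

For $\pi_{\alpha,\beta}$ we have $\tilde m_t(n)\asymp n^{\sum\beta_i-\alpha-1}$, so Corollary 1 contains Komaki's dichotomy. By (ii), every prior with $V(u)=O(u\log u)$ gives an admissible predictive distribution.

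**3. Shrinkage priors dominating the Jeffreys prior.** The Jeffreys prior $\pi_{\rm J}=\pi_{0,(1/2,\dots,1/2)}$ is regular. Therefore Theorem 2 decides the admissibility of every predictive distribution that dominates $p_{\pi_{\rm J}}$.

Li and Komaki (2022) obtained such improvements, under smoothness and integrability conditions, from the priors $\varphi(\sqrt\lambda)\pi_{\rm J}(d\lambda)$, where $\varphi$ is positive, superharmonic on $\mathbb R^d$ and even in each coordinate. For these priors the criterion is an integral test.

THEOREM 3. *For any such $\varphi$, the Bayesian predictive distribution is admissible if and only if $\int^\infty du/V(u)=\infty$.*

PROOF. The prior is the image of $\varphi(\theta)\,d\theta$ under $\lambda_i=\theta_i^2$. Averages of $\varphi$ over concentric balls do not increase with the radius, so $V(u)=O(u^{d/2})$. Thus $p_\pi\in\mathcal P$, and Corollary 1(ii) proves sufficiency.

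Averaging over the ball with center $\theta$ and radius $2\|\theta\|$ gives $\varphi(\theta)\ge c\|\theta\|^{-d}V(\|\theta\|^2)$. Hence $\pi\ge\pi'$, where $\pi'$ is a product measure whose factor for $\mu=|\lambda|$ is $cV(\mu)\mu^{-1}d\mu$. For $\pi'$ we have $n\tilde m_t(n)=cEV(G_n/t)\ge cV(n/(2t))$, where $G_n$ is a gamma variable with shape $n$. If the integral converges, Corollary 1(iii) applies. □

The examples of Li and Komaki (2022) are symmetrizations of $\operatorname{dist}(\theta,A)^{-2\alpha}$, where $A$ is a point or a linear subspace and $0<2\alpha\le d-\dim A-2$. For them $V(u)\asymp u^{d/2-\alpha}$. Thus shrinkage toward a point is admissible exactly when $2\alpha=d-2$, and every example with $\dim A\ge1$ is inadmissible.

**4. Unbounded risk and discussion.** One would like Theorem 2(iii) to hold on all of $\mathcal P$, with $a$-recurrence as the criterion. This is false, and no growth condition on the risk weaker than boundedness repairs it. Let $\omega:[0,\infty)\to[1,\infty)$ be any nondecreasing unbounded function.

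4.1. *Two counterexamples.*

THEOREM 4. *For every $d\ge1$ and $a_0,b_0>0$, there is a prior such that, for all $a,b>0$, $R(\lambda,p_\pi)=O(\omega(|\lambda|))$, and $p_\pi$ is admissible if and only if either $a>a_0$, or $a=a_0$ and $b<b_0$.*

THEOREM 5. *For every $d\ge2$, there is a prior that is $t$-recurrent for all $t>0$ and such that, for all $a,b>0$, $R(\lambda,p_\pi)=O(\omega(|\lambda|))$ and $p_\pi$ is inadmissible.*

Both theorems are proved in the Appendix. Theorem 4 shows that the case $a=a_*$ omitted in Theorem 1 cannot be decided by any criterion that involves only the prior and the distribution of $x$. The criteria of Brown, Johnstone and Eaton are all of that kind. Theorem 5 shows that (1) cannot be dropped when $d\ge2$.

For priors with unbounded risk that violate (1) or have $a_*=a$, we give no explicit necessary and sufficient condition.

4.2. *Relation to previous work.* The process of Section 2 is of the type introduced by Johnstone (1984, 1986). Lemma 1 adapts arguments of Blyth (1951), Stein (1955) and Farrell (1968). Its complete class part parallels Brown and Farrell (1985) and Brown, George and Xu (2008). The comparison with a coarse random walk follows the idea of Kanai (1986), and Corollary 1(ii) is an analogue of the volume test for parabolicity [Grigor'yan (1999)]. The expression for the risk as a difference, used in Lemma 5 below, appears in Komaki (2021). The additional difficulty in prediction is that $\ell$ is not bounded by a multiple of the squared Hellinger distance. Lemma 4 overcomes this difficulty, and the counterexamples exploit it.

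## APPENDIX

PROOF OF LEMMA 1. (i) Fix $\lambda_0\in(0,\infty)^d$ and $\varepsilon>0$. The kernels $q\ge0$ with $\sum_yq(y;x)\le1$ form a compact convex set, on which $R(\lambda,\cdot)$ is convex and lower semicontinuous. By admissibility, no such $q$ satisfies $R(\lambda,q)\le R(\lambda,\hat p)-\varepsilon1\{\lambda=\lambda_0\}$ for all $\lambda$. By compactness, the same is true with $\lambda$ restricted to some finite set $S\ni\lambda_0$.

The vectors in $\mathbb R^S$ lying above some $R(\cdot,q)$ form a closed convex set. Separate $R(\cdot,\hat p)-\varepsilon1_{\lambda_0}$ strictly from it. This gives a measure $\nu$ on $S$ with $\nu\{\lambda_0\}=1$ and
$$\sum_xm_a^\nu(x)D(p_\nu(\cdot|x),\hat p(\cdot\,;x))=\int\{R(\lambda,\hat p)-R(\lambda,p_\nu)\}\,d\nu<\varepsilon ,$$
where $D$ is the Kullback–Leibler divergence. Let $\nu_n$ correspond to $\varepsilon=1/n$. Since $m_a^{\nu_n}(x)\ge p_a(x|\lambda_0)$, we have $p_{\nu_n}(\cdot|x)\to\hat p(\cdot\,;x)$ in total variation for every $x$.

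Divide $\nu_n$ by $m_a^{\nu_n}(0)$, which is bounded below. The probability measures $e^{-a|\lambda|}\nu_n$ are tight, because their Poisson mixtures converge. Along a subsequence they converge weakly to a measure that we write as $e^{-a|\lambda|}\pi$. Put $M_t(z)=\int\lambda^ze^{-t|\lambda|}d\pi$, and define $M^n_t$ from $\nu_n$ in the same way. Then $M^n_T\to M_T$, and
$$\frac{b^{|y|}M_T^n(x+y)}{y!\,M_a^n(x)}\to\hat p(y;x)>0 .$$
Taking $x=0$ shows that $M_T>0$, so $\pi$ is a prior. Hence $M^n_a(x)$ has a finite positive limit, which summation over $y$ identifies as $M_a(x)$. Thus $\hat p=p_\pi$, and $\nu_n$ has the stated properties. Uniqueness holds because the mixture $p_\pi(\cdot|0)$ determines its mixing distribution.

(ii) Suppose that $q$ dominates $p_\pi$. Put $u=\log\{(q+p_\pi)/(2p_\pi)\}\ge-\log2$. By strict concavity, $G(\lambda)=E_\lambda u$ is nonnegative, and it is positive on $(0,\infty)^d$. Apply the inequality $\alpha u\le\ell(\alpha,\beta)+\beta(e^u-1)$ to the terms of (3). Since $\sum_yp_\pi e^u=1$, we obtain $\int Gg_n\,d\pi\le\Delta(g_n\pi)\to0$. This contradicts Fatou's lemma.

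(iii) We have $m_a(x)\le\{a/(a-t)\}^{|x|}m_t(0)$. Restricting $\pi$ to a compact subset of $(0,\infty)^d$ gives $-\log\{m_a(x)p_\pi(y|x)\}\le C(1+|x|+|y|)^2$. □

PROOF OF LEMMA 2. Coordinates with $\lambda_i=0$ may be omitted. The orthonormal Charlier polynomials for mean $\mu$ are defined by $\sum_nC^\mu_n(z)(\sqrt\mu\,u)^n/\sqrt{n!}=(1+u)^ze^{-\mu u}$. With $\rho=s/t$, this gives
$$E[C_n^{\rho\mu}(Z_s)|Z_t]=\rho^{n/2}C^\mu_n(Z_t),\qquad\sqrt\mu\,\nabla C^\mu_n=\sqrt n\,C^\mu_{n-1},$$
$$(z-\mu)C^\mu_n=\sqrt{\mu(n+1)}\,C^\mu_{n+1}+nC^\mu_n+\sqrt{\mu n}\,C^\mu_{n-1}.$$
If $h$ has coefficients $\hat h_n$, $n\in\mathbb N^d$, in the product basis, then $H$ has coefficients $\rho^{|n|/2}\hat h_n$. The right-hand sides of the first two inequalities are $\sum(1-\rho^{|n|})\hat h_n^2$ and $\sum|n|\hat h_n^2$. Multiplication by $(z_i-t\lambda_i)/\sqrt{1+\lambda_i}$ is tridiagonal in $n_i$, with entries at most $C(1+n_i)$. So the left-hand side of the third inequality is at most $C\sum_{n\ne0}(1+|n|)^4\rho^{|n|}\hat h_n^2\le C\sigma^2$. □

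PROOF OF LEMMA 3. The functions $H_n$ of Lemma 2 satisfy $H_n(0)=h_n(0)$, $H_n\in L^2(m_t)$ and $\mathcal D_t(H_n)\to0$. For $\chi(z)=(1-|z|/N)_+$,
$$\mathcal D_t(\chi H_n)\le2\mathcal D_t(H_n)+\frac2N\sum H_n^2m_t .$$
Let $N\to\infty$ sufficiently fast with $n$. □

Put $\zeta(z)=\prod_i(1+z_i)^{1/2}$. Stirling's formula gives
$$p_t(z|\lambda)\asymp\zeta(z)^{-1}\exp\{-t\ell(z/t,\lambda)\}.\tag{6}$$
By Chernoff's bound and (2), the probability that $\sqrt{Z_{t,i}/t}$ lies at or beyond $u$, as seen from $\sqrt{\lambda_i}$, is at most
$$\exp\{-t\ell(u^2,\lambda_i)\}\le\exp\{-t(u-\sqrt{\lambda_i})^2\}.\tag{7}$$

PROOF OF LEMMA 4. Take $H$ and $\Omega$ from Lemma 2 with $t=a$. Choose $\eta\in(0,1)$ with $\eta^2\le\kappa/(4d)$, and put
$$\Phi(x)=\sup_{z\ge x}\eta^{|z-x|}\frac{x!}{z!}H(z),\qquad u=\Phi-H\ge0 .$$
By (1), $m_a(x)x!/z!\le\kappa^{-|z-x|}m_a(z)$, so $\Phi\in L^2(m_a)$. The definition of $\Phi$ gives
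$$u(x)\le\max_i\frac{\eta}{x_i+1}\{u(x+e_i)+|\nabla_iH(x)|\}.$$
Squaring, summing and using (1), we get $\sum u^2m_a\le(2\eta^2/\kappa)\{d\sum u^2m_a+\mathcal D_a(H)\}$. By Lemma 2, therefore,
$$\sum u^2m_a\le\mathcal D_a(H)\le C\mathcal D_s(h).$$
It remains to show that, for every $\lambda$,
$$E_\lambda\ell(g,\Phi^2)\le C\sigma^2+CE_\lambda u^2.\tag{8}$$
If $g=0$, the left-hand side is $E_\lambda\Phi^2\le2E_\lambda u^2+2(\gamma^2+\sigma^2)$, and $\gamma\le4\sigma$. So let $g>0$. We claim that
$$\Phi(x)\ge\gamma\exp\{-C\Omega(x)^2\}.\tag{9}$$

Put $K=2\sqrt{ds}$. Let $J$ be the set of $j$ such that $h(j)\ge\gamma/2$ and $|j_i-s\lambda_i|\le K\sqrt{\lambda_i}$ for all $i$. By Chebyshev's inequality, $P_\lambda(Z_s\in J)\ge1/2$. Thus $J$ has at least $c\prod_i(1+\lambda_i)^{1/2}$ points. Put $z_i=\max(x_i,\lfloor s\lambda_i+K\sqrt{\lambda_i}\rfloor)$, so that $z\ge j$ for all $j\in J$. Let $b_i$ be the binomial probability of $j_i$ successes in $z_i$ trials with success probability $\rho=s/a$. Write $\Omega=\Omega(x)$.

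If $z_i>x_i$, then either $\lambda_i\le C$ or $a\lambda_i-x_i\ge(a-s)\lambda_i/2$. In both cases $z_i\le C\Omega$, so $b_i\ge\min(\rho,1-\rho)^{z_i}\ge e^{-C\Omega}$. It also follows that $\eta^{|z-x|}x!/z!\ge e^{-C\Omega^2}$.

If $z_i=x_i$, then $c(1+\lambda_i)\le1+x_i\le C(1+\lambda_i)\Omega$ and $(j_i-\rho x_i)^2\le C(1+\lambda_i)\Omega$. By Stirling's formula,
$$b_i\ge c(1+x_i)^{-1/2}\exp\Bigl\{-C\frac{(j_i-\rho x_i)^2}{1+x_i}\Bigr\}\ge(1+\lambda_i)^{-1/2}e^{-C\Omega}.$$
Summing $h(j)\prod_ib_i$ over $J$ gives $H(z)\ge\gamma e^{-C\Omega}$, which proves (9).

Now $\ell(\gamma^2,\Phi^2)\le C(\gamma-\Phi)^2\{1+\log^+(\gamma/\Phi)\}$. If $\Phi\le\gamma$, use (9) and $\gamma-\Phi\le\gamma-H$. If $\Phi>\gamma$, use $\Phi-\gamma\le u+|H-\gamma|$. In both cases $\ell(\gamma^2,\Phi^2)\le C\Omega^2(H-\gamma)^2+Cu^2$, and Lemma 2 gives (8). □

LEMMA 5. *Let $K>0$, and suppose that $U(\lambda)=\int\exp(-K|\sqrt\lambda-\sqrt{\lambda'}|)\,\pi(d\lambda')$ is finite. Then $\zeta(z)m_t(z)\le CU(z/t)$. Moreover, for every $\lambda$ and every set $B$ of finite positive mass,*
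$$R(\lambda,p_\pi)\le C+\log\frac{U(\lambda)}{\pi(B)}+T\sup_{\lambda'\in B}\ell(\lambda,\lambda').$$

PROOF. The first bound follows from (2) and (6). By sufficiency, $R=A_a-A_T$, where $A_t=E_\lambda\log\{m_t(Z_t)/p_t(Z_t|\lambda)\}$. The function $\log U$ is Lipschitz in $\sqrt\lambda$, and $E_\lambda\ell(Z_a,a\lambda)\le d$ by (2). Hence (6) and (7) give $A_a\le\log U(\lambda)+C$. Restricting $\pi$ to $B$ and applying Jensen's inequality gives $A_T\ge\log\pi(B)-T\sup_B\ell(\lambda,\lambda')$. □

PROOF OF THEOREM 2. Let $Q_k=\prod_i[k_i^2,(k_i+1)^2)$ and $\lambda^k=((k_i+1)^2)_i$. Write $[\lambda]=k$ when $\lambda\in Q_k$. Since $B(k,r+1)$ is covered by a bounded number of nearby cells, regularity is equivalent to
$$\pi(Q_k)\le Cv(k),\qquad v(k\pm e_i)\le Cv(k)\tag{10}$$
for all indices in $\mathbb N^d$.

*Bounded risk implies regularity.* For distributions $P,P'$ and any event $S$,
$$P(S)\log\{1/P'(S)\}\le D(P,P')+\log2 .\tag{11}$$
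Let the risk be at most $R_0$, and put
$$G=\{x:D(p_b(\cdot|\lambda^k),p_\pi(\cdot|x))\le R_0/\varepsilon\}.$$
Then $P_{\lambda^k}(Z_a\notin G)\le\varepsilon$. For $\lambda\in Q_k$ we have $\ell(\lambda,\lambda^k)\le C$. By (11), we can fix $\varepsilon\le1/2$, independent of $k$, such that $P_\lambda(Z_a\in G)\ge1/2$ on $Q_k$.

Let $S=\{y:y_i\ge1,\ |\sqrt{y_i/b}-k_i-1|\le K\text{ for all }i\}$. For large $K$, its probability under $\lambda^k$ is bounded below uniformly in $k$. By (11), there is $\delta>0$, independent of $k$, such that $p_\pi(S|x)\ge2\delta$ for $x\in G$. By (7) and $P_\lambda(y_i\ge1)\le b\lambda_i$, we can fix $r$ such that $P_\lambda(y\in S)\le\delta$ outside $B^\circ(k)$. So the posterior probability of $B^\circ(k)$ is at least $\delta$ for $x\in G$. Multiplying by $m_a(x)$ and summing over $G$ gives
$$\delta\int P_\lambda(Z_a\in G)\,d\pi\le v(k).$$
The integrand is at least $1/2$ on $Q_k$. By (11), it is also bounded below on $B^\circ(k\pm e_i)$, where $\ell(\lambda^k,\lambda)\le C$. This proves (10).

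*Regularity implies bounded risk.* By (10), $v$ is positive and $\log v$ is Lipschitz. For large $K$ this gives $U(\lambda)\le Cv([\lambda])$. Lemma 5 with $B=B^\circ([\lambda])$ shows that the risk is bounded, which completes the proof of (i). Lemma 5 and integration of (6) over $B^\circ([z/t])$ also give
$$m_t(z)\asymp v([z/t])/\zeta(z).\tag{12}$$
In particular, (1) holds.

*Comparison of the two chains.* Put $\mathcal E(\psi)=\sum_{k,i}v(k)\{\nabla_i\psi(k)\}^2$. Given a finitely supported $\psi$, extend it multilinearly and set $h(z)=\psi(\sqrt{z/t})$. Then $(z_i+1)\{\nabla_ih(z)\}^2$ is at most $C$ times the largest squared increment of $\psi$ within a bounded distance of $[z/t]$. Since $\sum_{[z/t]=k}\zeta(z)^{-1}\le C$, (12) gives $\mathcal D_t(h)\le C\mathcal E(\psi)$.

Conversely, given a finitely supported $h$, put $\psi(k)=E_{\lambda^k}h(Z_t)$, which vanishes at infinity. The $\chi^2$ divergence of $p_t(\cdot|\lambda^{k+e_i})$ from $p_t(\cdot|\lambda^k)$ is at most $e^{9t}$. Hence $\{\nabla_i\psi(k)\}^2\le e^{9t}\operatorname{Var}_{\lambda^k}h(Z_t)$. By Lemma 2, $\mathcal E(\psi)$ is at most $C$ times the Dirichlet form of $h$ for the prior $\sum_kv(k)\delta_{\lambda^k}$. By Lemma 5 and (12), the marginal of this prior is at most $Cm_t$. So $\mathcal E(\psi)\le C\mathcal D_t(h)$. Moreover, $\psi(0)\to1$ when $h\to1$ boundedly. This proves (ii).

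Thus a regular prior has $a_*=0$ if its walk is recurrent, and $a_*=\infty$ otherwise. Part (iii) follows from Theorem 1. □

PRELIMINARIES FOR THEOREMS 4 AND 5. It suffices to treat $d=1$ in Theorem 4 and $d=2$ in Theorem 5. For larger $d$, multiply by the proper regular prior with density proportional to $\exp(-\sum_i\sqrt{\lambda_i})$ in the remaining coordinates. This adds a bounded term to the risk. Dominating rules, the functions $g_n$ of Lemma 1(ii) and the functions $h_n$ of Lemma 3 all carry over.

We now specify parameter points by $\theta=\sqrt\lambda$, and write $\xi=\sqrt{z/t}$ for a value $z$ of $Z_t$. Suppose that $p_\pi\in\mathcal P$ is admissible, and put $\psi(\theta)=E_\theta\sqrt{f(Z_a)}$. For any given $\theta_0$, Lemma 1(i) and Fatou's lemma provide a finite measure $\nu$ with $\Delta(\nu)\le1$ and $\psi(\theta_0)\ge1/2$. Constants below do not depend on $\nu$.

If $\pi$ has mass at least $M$ at $\theta$, then (3) and (5) give
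$$E_\theta\ell(F,f)\le1/M,\qquad\operatorname{Var}_\theta\sqrt f+E_\theta\{\sqrt F-\psi(\theta)\}^2\le C/M.\tag{13}$$
Also, $M\psi(\theta)^2$ is at most the total mass of $\nu$. For two such atoms, (13) gives
$$\{\psi(\theta)-\psi(\theta')\}^2\sum_x\min\{Mp_a(x|\theta^2),M'p_a(x|\theta'^2)\}\le C.\tag{14}$$

A *string of weight $w$* is a finite sequence of atoms, with consecutive ones at Euclidean distance 1, in which the atom $j$ steps from the nearer end has mass $w(1+j)^4$. The distributions of $Z_a$ at consecutive atoms have Hellinger affinity $e^{-a/2}$, so their overlap is bounded below. By (14),
$$\text{the values of }\psi\text{ at the two ends differ by at most }Cw^{-1/2}.\tag{15}$$

PROOF OF THEOREM 4. By rescaling, let $a_0=1/2$. Put $\tau_0=1+2b_0$, $K=\tau_0+1$, $r_1=1$ and
$$L_k=e^{(K-1/2)^2r_k^2},\qquad r_{k+1}=L_k/\sqrt{\tau_0},\qquad W_k=e^{\tau_0r_k^2},\qquad w_k=e^{r_k^{3/2}}.$$
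Then $W_{k+1}=e^{L_k^2}$ and $w_k\le W_k\le L_k$. Starting from $u_1=1$, choose $s_k\in u_k+\mathbb N$ with $s_k\ge2u_k$ and $\min\{s_k,\omega(s_k)\}\ge W_{k+2}$, and put $u_{k+1}=s_k+Kr_k+L_k$. For every $k$, the prior has a string of weight $W_k$ from $u_k$ to $s_k$, and an atom of mass $w_k$ at $s_k+r_k$.

An atom at $\theta$ has mass at most $C(1+\theta)^5$, so $p_\pi\in\mathcal P$. Since $s_k\ge2u_k$, an atom at distance $j$ below $s_k$, or at distance $j$ above $u_k$, has mass at most $CW_k(1+j)^5$.

*The risk.* For $s_{k-1}\le\theta\le s_k$, let $\theta'$ be the nearest atom of the $k$th string, with mass $M$. Then $|\theta-\theta'|\le CL_{k-1}$, and every atom $\theta''$ has mass at most $CMW_{k+1}(1+|\theta''-\theta'|)^5$. Lemma 5 with $B=\{\theta'\}$ gives $R\le CW_{k+1}\le C\omega(\lambda)$. It also shows that the risk is bounded for $\theta\le s_1$.

*Local estimates.* Let $a=1/2$ and $\tau=2T$. Fix a large $k$, and write $r,s,L,w,u$ for $r_k,s_k,L_k,w_k,u_{k+1}$. Split $\pi=\pi^-+\pi^0+\pi^+$ into its parts on $[0,s]$, $\{s+r\}$ and $[u,\infty)$, with marginals $m_t^-,m_t^0,m_t^+$. When $\theta'$ lies between $\theta$ and $\xi$,
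$$\ell(\xi^2,\theta^2)\ge\ell(\xi^2,\theta'^2)+(\theta'-\theta)^2.\tag{16}$$
The bounds on the masses therefore give
$$m_t^-\asymp W_kp_t(\cdot|s^2)\quad(\xi\ge s),\qquad m_t^+\asymp W_{k+1}p_t(\cdot|u^2)\quad(\xi\le u).$$
Since $(u-s)^3/s\to0$, we have, for $\xi,\theta\in[s,u]$,
$$\ell(\xi^2,\theta^2)=2(\xi-\theta)^2+o(1),\qquad p_t(z|\theta^2)\asymp s^{-1}e^{-2t(\xi-\theta)^2}.$$
A unit interval of $\xi$ in this range contains $\asymp s$ values of $z$. For values of $Z_a$, put $\chi=\xi-s-Kr$.

*Admissibility for $\tau<\tau_0$.* Take $\nu=\pi^-$. Then
$$\Delta(\nu)=\sum m_a^-\log(m_a/m_a^-)-\sum m_T^-\log(m_T/m_T^-).$$
For $\alpha,\beta\ge0$ and $0<\eta\le1$,
$$\alpha-\alpha^{1+\eta}\le\log(1+\alpha+\beta)\le\alpha+\log(1+\beta).$$
Since $\sum m_a^0=\sum m_T^0=w$, it follows that
$$\Delta(\nu)\le\sum(m_T^0)^{1+\eta}(m_T^-)^{-\eta}+\sum m_a^-\log(1+m_a^+/m_a^-).$$
Using $m_T^-\ge W_kp_T(\cdot|s^2)$ and summing the Poisson series, the first sum is at most $\exp[\eta r^2\{(1+\eta)\tau-\tau_0+o(1)\}]$. This tends to 0 for small $\eta$.

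In the second sum, the terms with $\chi\le-1$ contribute at most $\sum_{\chi\le-1}m_a^+\le Ce^{L^2-(L+1)^2}$, by (7). For $\chi>-1$,
$$\log(1+m_a^+/m_a^-)\le CL(2+\chi)^4 .$$
For $\chi\le L$ this follows from the local estimates. For $\chi>L$ it follows from $\zeta m_a^+\le CW_{k+1}\chi^5$ and $\zeta m_a^-\ge e^{-C\chi^4}$, which come from (2) and (6). By (7) and (16), for $n\in\mathbb N$,
$$\sum_{\chi\ge n-1}m_a^-\le CW_ke^{-(Kr-1)^2-n^2/2}.$$
So the terms with $\chi>-1$ contribute at most $CLW_ke^{-(Kr-1)^2}\le Ce^{-3r^2/4+2Kr}\to0$. Lemma 1(ii) applies, with $g_k$ the indicator of $\{\theta\le s_k\}$.

*Inadmissibility for $\tau\ge\tau_0$.* Suppose that $p_\pi$ is admissible and $\Delta(\nu)\le1$. Put $C_0=2\sqrt{\tau_0}$. We show that, for all large $k$,
$$\psi(u_k)\ge e^{-C_0r_k}\quad\text{implies}\quad\psi(u_{k+1})\ge e^{-C_0r_{k+1}}.\tag{17}$$
We can choose $\nu$ so that the hypothesis holds at one large $k$. Then $W_k\psi(u_k)^2\to\infty$, which contradicts the finiteness of $\nu$.

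For the atoms $s$ and $s+r$, the sum in (14) is at least $cw$, as is seen from the terms with $|\xi-s-r|\le1$. Together with (15), this gives $\psi_0:=\psi(s+r)\ge e^{-C_0r}/2$. Hence $w\psi_0^2\to\infty$.

By (13), there are values $z_-,z_0,z_+$ of $Z_T$ at which $F\asymp\psi_0^2$ and $\xi-s-r$ lies in $[-3,-2]$, $[-1/2,1/2]$ and $[2,3]$, respectively. At these points $sm_T^0\asymp w$ and $sm_T^+\le C$. Because $\tau\ge\tau_0$, we also have $sm_T^-\le Ce^{6\tau r}=o(w)$. So $m_T^\nu\asymp w\psi_0^2/s$ at all three points.

By monotonicity of likelihood ratios, $p_T(z_0|\theta^2)\le Ce^{-cr}p_T(z_-|\theta^2)$ for $\theta\le s+3r/4$. Similarly, $p_T(z_0|\theta^2)\le Ce^{-cr}p_T(z_+|\theta^2)$ for $\theta\ge s+5r/4$. Hence at least half of $m_T^\nu(z_0)$ comes from $J=[s+3r/4,s+5r/4]$, and $\nu(J)\ge cw\psi_0^2\ge1$.

Let $I=\{x:1\le\chi\le2\}$ and $S=\{y:\sqrt{y/b}\le s+L/2\}$. On $I$,
$$ce^{2L}\le sm_a^+\le Ce^{4L},\qquad s(m_a^-+m_a^0)\le CL.$$
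By (7), therefore, $p_\pi(S|x)\le e^{-L}$ on $I$. Put $\alpha=\int P_\theta(x\in I,y\in S)\,d\nu$ and $\beta=\sum_Im_a^\nu$. Since $\nu(J)\ge1$,
$$\alpha\ge c\exp[-\{(K-3/4)r+2\}^2],$$
so that $\alpha L\to\infty$. By (3) and the subadditivity of $\ell$, we have $1\ge\alpha\{\log(\alpha/\beta)+L-1\}$. It follows that $\beta\ge e^{L/2}$. On the other hand, (13) gives
$$\beta\le CW_{k+1}E_u[f;I]\le CW_{k+1}\{\operatorname{Var}_u\sqrt f+\psi(u)^2P_u(I)\}\le C+Ce^{4L}\psi(u)^2 .$$
Thus $\psi(u)\ge e^{-2L}$, which is (17).

We have proved the assertion for $a=a_0$. Theorem 1 now forces $a_*(\pi)=a_0$, and it settles all other values of $a$. □

PROOF OF THEOREM 5. Let $w_0=2$ and $w_{k+1}=\lceil\exp\exp(w_k^3)\rceil$. Choose integers $s_k$ with $s_k\ge10w_{k+1}$, $s_{k+1}\ge10s_k$ and $\omega(s_k/2)\ge w_k$. Let $\Gamma_k$ be the string of weight $w_k$ that runs along the four segments joining
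$$(s_k,0),\quad(s_k+3w_k,0),\quad(s_k+3w_k,w_{k+1}),\quad(s_{k+1},w_{k+1}),\quad(s_{k+1},w_k).$$
Let $\pi_0$ be the sum of these strings. For $j\in\mathbb N^2$, put $\bar v(j)=\sum_\theta\pi_0\{\theta\}e^{-|j-\theta|}$. The prior is $\pi=\pi_0+\pi_1$, where $\pi_1$ has mass $e^{-\omega(|j|)}\bar v(j)$ at $\theta=j+(1,1)$.

Call $|\theta|$ the level of $\theta$. Each level $n$ contains at most three atoms of $\pi_0$. An atom of $\Gamma_l$ at level $n$ is at most $n-s_l$ steps from one end, and at most $|n-s_{l+1}|+2w_{l+1}$ steps from the final end. In particular, its mass is at most $Cn^5$. On strings other than $\Gamma_{k-1}$ and $\Gamma_k$ we have $n\le2|n-s_k|$. Hence, for all $k\ge1$ and all $n$,
$$\pi_0\{|\theta|=n\}+\sum_{|j|=n}\bar v(j)\le C(w_k+|n-s_k|)^5.\tag{18}$$
The bound for $\bar v$ follows from that for $\pi_0$ by convolution.

*The risk.* We have $\pi(Q_j)\le C\bar v(j)$, and $\log\bar v$ is 1-Lipschitz. For $\lambda\in Q_j$, Lemma 5 with $K=2$ and $B=\{\lambda^j\}$ gives $R\le C+\omega(|j|)\le C+\omega(|\lambda|)$.

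*Recurrence.* Fix $t>0$, and let $h_k$ be the indicator of
$$\{|\xi|\le s_k+2w_k\}\setminus\{\xi_2=0,\ \xi_1>s_k-w_k\}.$$
We bound $\int\operatorname{Var}h_k(Z_t)\,d\pi$ by using (7) and (18). At a level $n$ with $|n-s_k|\ge3w_k$, the variance is at most $Ce^{-c(n-s_k)^2}$, so the total contribution of these levels tends to 0. The remaining levels carry the following atoms.

- The atoms of $\pi_1$ there have total mass at most $Cw_k^6e^{-w_k}$.
- The atoms of $\Gamma_k$ there lie on the axis, so $\xi_2=0$ and $P(h_k=1)\le e^{-tw_k^2}$.
- The atoms of $\Gamma_{k-1}$ there lie on its last two segments, and $P(h_k=0)\le2e^{-tw_k^2/4}+e^{-t\theta_2^2}$. On the third segment $\theta_2=w_k$. On the fourth, the atom at height $\theta_2\ge w_{k-1}$ has mass at most $\theta_2^5$.

All these contributions tend to 0. Since $t$ is arbitrary, Lemma 3 shows that $\pi$ is $t$-recurrent for every $t>0$.

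*Inadmissibility.* Suppose that $p_\pi$ is admissible and $\Delta(\nu)\le1$. We show that, for all large $k$, $\psi(s_k,0)\ge w_k^{-1/4}$ implies the same inequality for $k+1$. As before, this contradicts the finiteness of $\nu$, since then $w_k\psi(s_k,0)^2\to\infty$.

Let $\theta=(s_{k+1},w_k)$ be the final end of $\Gamma_k$. By (15), $\psi(\theta)\ge w_k^{-1/4}/2$. By (13) and Markov's inequality, the event
$$\{F(Z_T)\ge1/w_k,\ Z_{T,2}\le4Tw_k^2\}$$
has probability at least $1/2$ under $\theta$.

Suppose that $\psi(s_{k+1},0)<w_{k+1}^{-1/4}$. The law of $Z_{a,1}$ is the same under $\theta$ and under $(s_{k+1},0)$. So $f(Z_{a,1},0)\le16w_{k+1}^{-1/2}$ with probability at least $3/4$ under $\theta$. Both events therefore occur with probability at least $1/4$. Given $Z_T$ and $Z_{a,1}$, we have $Z_{a,2}=0$ with probability $(b/T)^{Z_{T,2}}$, which is at least $e^{-Cw_k^2}$ on the first event. When all three events occur,
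$$\ell(F,f)\ge F\{\log(F/f)-1\}\ge\frac{\log w_{k+1}}{4w_k}.$$
Now (13) gives $\log w_{k+1}\le16e^{Cw_k^2}$, which is false for large $k$. □
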